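\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{crl}{Corollary}
\newtheorem{cnj}{Conjecture}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\title{Two Moves for Signed Chord Diagrams and a Bijective Representation Theorem for Banded Knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove that two signed chord diagrams represent the same knot if and only if they are related by two kinds of moves, cancellation and expansion. This settles Hugelmeyer's conjecture that braid moves are redundant. With one more move, his representation theorem for banded knots becomes a bijection. We deduce a presentation of finite type invariants with values in any abelian group. We also show that for banded knots, no finite set of local moves can take the place of ours.
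\end{abstract}

\section{Introduction}

A signed chord diagram determines a knot: each chord becomes a clasp, and the order of the endpoints decides which clasps pass over which. Hugelmeyer \cite{H} introduced this construction, together with chords of sign zero which stand for bands, and proved that every orientable banded knot arises from it. Our main result, Theorem \ref{main}, turns this surjection into a bijection by describing its fibers with three explicit moves. Only two of them are needed when there are no bands.

For knots without bands, \cite[Theorem 9]{H} lists four types of moves. The fourth is an intricate family called braid moves, and Conjecture 1 of that paper asserts that they follow from the other three types. Mostovoy and Polyak \cite{MP} later found simple moves for a larger class of diagrams, in which the chords carry arbitrary heights. Their moves do not stay within the class of signed chord diagrams. We prove the conjecture in a stronger form, since we need no moves of the first type and only the adjacent case of the second.

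We then apply the result to finite type invariants. The presentation in \cite[Theorem 6]{H} is for real valued invariants, and its proof depends on Kontsevich's theorem. The one in \cite{MP} allows any coefficients, but uses diagrams with heights. Theorem \ref{finite} allows any coefficients and needs no heights.

The proof of Theorem \ref{main} borrows several ideas from \cite[Section 6]{H}: gaps, word sequences and their conversion into chord diagrams, and the device of moving the base point until a Reidemeister move becomes invisible. Braid moves arose there because reading a word from a knot projection requires a choice of arcs leading to the gaps. The new step is to show that this choice does not matter. We prove that the group of harmless changes of arcs is the same for every base point, and then use the fact that each crossing fails to be a gap for some base point.

One of our moves involves arbitrarily many chords. Our last result, Theorem \ref{nolocal}, shows that for banded knots this cannot be avoided.

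\section{The Construction and the Moves}

\begin{dfn}
A partially signed chord diagram, or just a diagram, is an oriented circle with finitely many chords having distinct endpoints, each labelled $+$, $-$ or $0$. It is a signed chord diagram if there are no $0$-chords. We write a diagram as a cyclic word in which the name of each chord appears twice.

A chord is isolated if it crosses no other chord. Chords $a,b$ are parallel if the diagram has the form $ab\cdots ba\cdots$. A signed chord $c$ is a curl on a chord $k$ if the diagram contains $ckc$.
\end{dfn}

By a banded knot we always mean an orientable one. This is an oriented knot in $S^3$ with finitely many disjoint oriented bands, each meeting the knot in two opposite sides and inducing the knot's orientation on both.

\begin{dfn}\label{realization}
The realization $\Gamma(D)$ of a diagram $D$ is the following banded knot \cite[Sections 2 and 3]{H}. Choose a base point, and regard the circle as the binding of the open book of $S^3$ with disk pages. Lay a flat band along each chord, in its own page, with the pages in the order of the first endpoints. Then replace each signed band by a clasp of that sign. The result does not depend on the base point \cite[Lemma 1]{H}.

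The standard projection of $\Gamma(D)$ is drawn as follows. Lay the cut circle eastward along the $x$-axis, and close it by a large arc in the upper half plane. From the right endpoint of each chord, push a thin finger through the upper half plane to the left endpoint, passing under the fingers which start earlier. For a $0$-chord, join the tip to the axis by a small flat band. For a signed chord, push the tip across the axis and give both new crossings the sign of the chord.
\end{dfn}

\begin{dfn}
We write $D\sim D'$ if $D$ and $D'$ are related by the following moves and their inverses.
\begin{itemize}
\item[1)] \emph{Cancellation.} Delete two parallel chords of signs $+$ and $-$.
\item[2)] \emph{Expansion.} Choose a positive chord $x$, an endpoint $q$ of $x$, and one of the two arcs bounded by $x$. Read along this arc toward $q$, and let $e_1,\dots,e_n$ be the endpoints on it of the chords which cross $x$. Make the replacement
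\begin{equation}\label{expand}
x\cdots e_1\cdots e_n\cdots x\quad\longrightarrow\quad \cdots a_1e_1b_1\cdots a_ne_nb_n\cdots (b_na_n\cdots b_1a_1),
\end{equation}
where the $a_i$ are positive, the $b_i$ are negative, and the $2n$ consecutive endpoints in parentheses take the place of $q$. We allow $n=0$.
\item[3)] \emph{Transfer.} Move a positive curl from one end of a $0$-chord to the other.
\end{itemize}
\end{dfn}

The arc in an expansion may be read in either direction around the circle. Hence every equivalence we derive remains true when read backward.

\begin{thm}\label{main}
The map $\Gamma$ induces a bijection from partially signed chord diagrams, modulo cancellation, expansion and transfer, to isotopy classes of banded knots. In particular, oriented knots correspond bijectively to signed chord diagrams modulo cancellation and expansion.
\end{thm}

Surjectivity is \cite[Theorem 1]{H}. The rest is proved in Section \ref{proof}.

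\begin{crl}
Conjecture 1 of \cite{H} holds: every braid move is a composition of the moves of types 1, 2 and 3 of that paper.
\end{crl}

\begin{proof}
Braid moves preserve the knot type \cite[Theorem 9]{H}. Cancellation is a special case of a type 2 move, and expansion is the type 3 move.
\end{proof}

\section{Some Examples of Equivalences}

The equivalences in this section use only cancellation and expansion. The simplest is that an isolated signed chord can be deleted. For a positive chord this is an expansion with $n=0$. For a negative chord, insert an isolated positive chord parallel to it and cancel the two.

\begin{lem}\label{group}
In the setting of an expansion, let $J_1,\dots,J_n$ be disjoint intervals of the chosen arc, in order, which together contain all endpoints on the arc of chords crossing $x$. Suppose that any other chord with an endpoint in $J_i$ has both endpoints in $J_i$. Then (\ref{expand}) is still an equivalence with $J_i$ in place of $e_i$.
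\end{lem}

\begin{proof}
Start from the right side and expand $a_i$ in the same direction as $x$. The new chords come in pairs, and there are two families of pairs. The first family surrounds the endpoints in $J_i$ of the chords which crossed $x$. The second surrounds endpoints between $J_i$ and $q$.

No original chord joins $J_i$ to the part of the arc between $J_i$ and $q$. So the second family surrounds exactly the endpoints of the chords crossing $b_i$, and it is the expansion of a positive chord parallel to $b_i$. Undo that expansion and cancel the resulting chord with $b_i$. This replaces the pair $a_i,b_i$ by the first family. Doing so for every $i$ gives the ordinary expansion of $x$.
\end{proof}

\begin{lem}\label{curl}
Let $x$ be a positive chord and $k$ any chord. If $c$ denotes a positive curl and $d$ a negative curl, then
\begin{align}
x\,k\cdots x\,k\cdots\ &\sim\ k\,x\cdots x\,c\,k\,c\cdots,\label{plus}\\
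x\,k\cdots x\,d\,k\,d\cdots\ &\sim\ k\,x\cdots x\,k\cdots.\label{minus}
\end{align}
In particular, if $k$ is negative, the chords $x,k,d$ on the left of (\ref{minus}) can be deleted together.
\end{lem}

\begin{proof}
Let $J$ be $k$ or $dkd$. In $x\,k\cdots x\,J\cdots$, expand $x$ toward its second endpoint along the arc containing $J$, using Lemma \ref{group} to keep $J$ as one interval. The pair surrounding $J$ consists of a positive chord $c$ around $J$ and an isolated negative chord, which we delete. The other pairs form the expansion of $x$ in the diagram $k\,x\cdots x\,cJc\cdots$. This proves (\ref{plus}), and cancelling $c$ with $d$ proves (\ref{minus}).
\end{proof}

The final assertion of the lemma is the type $2'$ move of \cite{H}, which was derived there using nonadjacent cancellations.

\section{Finite Type Invariants}

Let $f$ be a function from signed chord diagrams to an abelian group. Regarding a diagram as a set of chords, put
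$$C_f(D)=\sum_{H\subseteq D}(-1)^{|D\setminus H|}f(H),\qquad\text{so that}\qquad f(D)=\sum_{H\subseteq D}C_f(H).$$
We pass from moves to relations by the method of \cite{GPV,MP}.

\begin{thm}\label{finite}
The function $f$ comes from a knot invariant if and only if the following conditions hold.
\begin{itemize}
\item[1)] Whenever parallel chords $a,b$ of opposite signs are added to a diagram $E$,
$$C_f(E\cup a)+C_f(E\cup b)+C_f(E\cup a\cup b)=0.$$
\item[2)] Whenever $E\cup F$ is obtained from $E\cup x$ by expanding $x$,
$$C_f(E\cup x)=\sum_{\varnothing\ne F'\subseteq F}C_f(E\cup F').$$
\end{itemize}
The invariant has order at most $n$ if and only if $C_f$ vanishes on all diagrams with more than $n$ chords.
\end{thm}

\begin{proof}
For disjoint sets of chords $E$ and $Z$, inclusion-exclusion gives
\begin{equation}\label{ie}
\sum_{E'\subseteq E}(-1)^{|E\setminus E'|}f(E'\cup Z)=\sum_{Z'\subseteq Z}C_f(E\cup Z').
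\end{equation}
Thus condition 1 says that the alternating sum of $f(E'\cup a\cup b)-f(E')$ over $E'\subseteq E$ is zero. By induction on $|E|$, it is equivalent to invariance under cancellation.

Condition 2 says the same about $f(E'\cup x)-f(E'\cup F)$. In $E'\cup F$, the pairs which surrounded endpoints of deleted chords cancel, leaving the expansion of $x$ in $E'\cup x$. Given condition 1, condition 2 is therefore equivalent to invariance under expansion. The first assertion now follows from Theorem \ref{main}.

Deleting a chord is a crossing change, so $\pm C_f(D)$ is the value of the invariant on a singular knot with $|D|$ double points. Conversely, take a singular knot with $n+1$ double points. Resolve them all negatively, and place a band at each so that a positive clasp along it gives the positive resolution. Represent this banded knot by a diagram with signed chords $Z$ and $0$-chords $E$, and then relabel the chords of $E$ as positive. The value on the singular knot is the left side of (\ref{ie}), and every diagram on the right has more than $n$ chords.
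\end{proof}

\section{The Proof of Theorem \ref{main}}\label{proof}

\begin{lem}\label{sound}
If $D\sim D'$, then $\Gamma(D)$ and $\Gamma(D')$ are isotopic.
\end{lem}

\begin{proof}
Two parallel clasps of opposite signs form a trivial tangle, which deals with cancellation.

A half turn about the $y$-axis shows that reading a diagram backward only reverses the orientation of its realization. So for an expansion, we may assume that $x$ starts at the base point, ends at $q$, and is expanded along the arc between them. Lift the standard projection of $\Gamma(D\setminus x)$ to $S^2\times\R$ as follows. The knot descends steadily and returns along a vertical segment over the base point, except that at each left endpoint it drops a thin vertical spike to the level of the matching right endpoint, where the clasp or band is made.

Apart from $q$ itself, the level sphere through $q$ meets only the vertical segment and the spikes of the chords crossing $x$. Slide the clasps of $a_i$ and $b_i$ down the two sides of the $i$th spike to this level. Together they become a clockwise loop around that spike, so the whole expansion becomes a clockwise loop around all the spikes. The clasp of $x$, slid down the vertical segment, becomes a counterclockwise loop around that segment. These two loops are homotopic in the punctured level sphere. The knot descends monotonically along them, so a homotopy gives an isotopy.

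A positive curl at a left endpoint, together with an isolated negative chord, is such a pair $a_i,b_i$. It gives a clockwise loop just below the top of the spike. Turning the top of the spike removes the loop and puts a full twist into the band. Either end of a $0$-chord is the left one for some base point, so positive curls at its two ends produce the same twist. This deals with transfer.
\end{proof}

To prove the converse, we will recover the class of a diagram from an arbitrary projection of its realization. We use a variant of the word sequences of \cite{H}.

\begin{dfn}
A word sequence has indices $1,\dots,n$, each labelled $+$, $-$ or $0$. It is a sequence of symbols $[_k$, $]_k$, $x_k^{\pm1}$ and $y^{\pm1}$. Each bracket occurs once, the brackets $[_1,\dots,[_n$ occur in order, and $[_k$ precedes $]_k$. We say that $k$ is open between its brackets. The letters $x_k^{\pm1}$ may occur only where $k$ is open.

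The diagram $\Sigma(w)$ of a word sequence $w$ is obtained by these substitutions.
\begin{itemize}
\item[1)] If there are $m$ letters $x_k^{\pm1}$, replace $[_k$ by $l_1\cdots l_m\,k\,r_m\cdots r_1$ and $]_k$ by $k$. The chord $k$ keeps its label, and the other chords are new for each index.
\item[2)] If the $i$th of these letters is $x_k$, replace it by $r_il_i$, with $l_i$ positive and $r_i$ negative. If it is $x_k^{-1}$, replace it by $d_il_id_ir_i$, with $r_i$ positive and $l_i,d_i$ negative.
\item[3)] Replace each $y^{\pm1}$ by an endpoint of a chord of sign $\pm$. Put the other endpoints of these chords at the very beginning, in reverse order.
\end{itemize}
We write $w\sim w'$ when $\Sigma(w)\sim\Sigma(w')$.
\end{dfn}

\begin{lem}\label{words}
The following operations give equivalent word sequences.
\begin{itemize}
\item[(a)] Deleting a letter together with an adjacent inverse letter.
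\item[(b)] Replacing $y$ by $x_{k_r}\cdots x_{k_1}$, where $k_1<\dots<k_r$ are the indices open at that place.
\item[(c)] For $w$ without letters $y^{\pm1}$, replacing every symbol $s$ of index at most $j$, including brackets, by $ysy^{-1}$. We call the result $\theta_j(w)$.
\item[(d)] Replacing $[_1\,x_1^{-1}u\,x_1\,]_1\,v$ by $[_1\,u\,]_1\,v$, when the index $1$ has label $0$ and does not occur in $u$.
\end{itemize}
\end{lem}

\begin{proof}
(a) For $y$ this is a cancellation. A subword $x_kx_k^{-1}$ gives chords in the pattern
$$l\,l'\cdots r'r\cdots r\,l\,d\,l'd\,r'.$$
Lemma \ref{curl} removes $l,l',d$, and then $r,r'$ cancel. A subword $x_k^{-1}x_k$ gives $l\,l'\cdots r'r\cdots d\,l\,d\,r\,r'l'$. Here $r,r'$ cancel first, and Lemma \ref{curl}, read backward, removes the rest.

(b) The chords which cross the chord of $y$ are the open chords $k_i$ and the chords $l,r$ of later letters $x_{k_i}^{\pm1}$. For each $i$, their left endpoints form an interval around that of $k_i$. Expand the chord of $y$ toward its right endpoint with these intervals, using Lemma \ref{group}. The new chords are exactly those of $x_{k_r}\cdots x_{k_1}$.

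By (a) and (b), a letter $y^{\pm1}$ may be deleted wherever no index is open.

(c) Write $w=w_1w_2$, where $w_2$ begins with $[_{j+1}$, or is empty if $j=n$. Then $w\sim w_1y^{-1}y\,w_2$. Expand the chord of the positive letter $y$ toward its endpoint at the beginning of the word, along the arc which runs through $w_2$. The chords crossing it come from the symbols of index at most $j$ in $w_2$. Apply Lemma \ref{group} with one interval for each such symbol. The result is $\Sigma(w_1y^{-1}\theta_j(w_2))$. On the other hand, $\theta_j(w)\sim y\,w_1y^{-1}\theta_j(w_2)$ by (a), and the initial $y$ may be deleted.

(d) Let $k$ be the $0$-chord of index $1$. The first word gives $l\,l'k\,r'r\,d\,l\,d\,r\cdots r'l'k$. Cancel $r$ with $d$, apply (\ref{plus}) to $l'$ and $k$, and cancel $l'$ with $r'$. This leaves $l\,k\,l\cdots c\,k\,c$, with $l$ negative and $c$ positive. Transfer $c$ and cancel it with $l$.
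\end{proof}

\begin{dfn}
A projection $K$ of a banded knot is an oriented knot diagram in $S^2$ with small flat bands, crossed by nothing, each lying to the left of both strands that it joins. Its vertices are the crossings and the bands. Around each vertex $p$, fix small concentric disks $N_p\subset U_p$.

Choose a base point $*$ on $K$ outside the disks $N_p$. A gap is a crossing which is first reached along its understrand. The \emph{sites} are the gaps and the bands. Number them $1,\dots,n$ in order of first visit. Label each gap by its crossing sign and each band by $0$. At each site $k$, mark a point of $\partial N_k$ which is to the right of the strand visited first and to the left of the other strand.
\end{dfn}

\begin{dfn}
A \emph{star} for $(K,*)$ consists of a center $o\in S^2$ and arcs $R_1,\dots,R_n$, called legs, which run from $o$ to the marked points and leave $o$ in clockwise order. Except at their ends, the legs avoid each other and the disks $N_1,\dots,N_n$. Isotopies of stars fix these disks, but ignore the rest of $K$, \emph{including the base point}.

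For a star in general position, a \emph{tether} is an arc from $o$ to $*$ which leaves $o$ between $R_n$ and $R_1$ and otherwise avoids the star and the disks $N_k$. We obtain a word sequence by following $K$ from $*$. Write $[_k$ and $]_k$ on the two visits to $N_k$. On crossing $R_k$ while $k$ is open, write $x_k$ if we cross from its right to its left, and $x_k^{-1}$ otherwise. On crossing the tether, write $y^{-1}$ if we cross from its right to its left, and $y$ otherwise. Let $\Phi(K,*,S)$ be the equivalence class of the diagram of the word read from the star $S$.
\end{dfn}

\begin{lem}\label{star}
The class $\Phi(K,*,S)$ is independent of the tether and depends only on the isotopy class of $S$.
\end{lem}

\begin{proof}
The complement of the star and the disks $N_k$ is an open disk, so the tether is unique up to isotopy. During a generic isotopy in which the star avoids $*$, we carry the tether along, and the following events occur.
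\begin{itemize}
\item[1)] An arc passes across a crossing which is not a site. The word is unchanged.
\item[2)] An arc becomes tangent to $K$. The word changes at most by Lemma \ref{words}(a).
\item[3)] The center crosses a strand. A small counterclockwise circle about $o$ reads $x_{k_r}\cdots x_{k_1}y^{-1}$ in the open indices, so the change follows from (a) and (b).
\item[4)] The tether turns about $*$. A letter $y^{\pm1}$ appears or disappears where no index is open.
\end{itemize}

It remains to let a leg $R_j$ pass across $*$. Pull the center along $R_j$ until it is close to $*$. We may then assume that the stars before and after the event agree outside a small disk $V$ around $*$, that both centers lie in $V$, and that each leg leaves $V$ once. No index is open in $V$, so if we ignore the tether, the two stars give the same word $w$.

For either star, suppose that $*$ lies in the sector of $V$ following $R_i$ in clockwise order. Choose the tether to run clockwise along the boundary of a thin neighborhood of $R_1\cup N_1\cup\dots\cup R_i\cup N_i$, and then to $*$ within $V$. Entering this neighborhood contributes $y$, and leaving it contributes $y^{-1}$. Up to cancelling letters and letters $y^{\pm1}$ at the two ends, the word is therefore $\theta_i(w)$. By Lemma \ref{words}(c), both stars give the class of $w$.
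\end{proof}

It follows that $\Phi$ is unchanged when $*$ slides along an edge of $K$. We now move $*$ past a vertex.

\begin{lem}\label{pass}
Let $*$ and $*'$ be base points in $U_p$, just before and just after $N_p$ on one strand. There are model pictures inside $U_p$ for a star $S$ for $*$ and a star $S'$ for $*'$, such that
$$\Phi(K,*,S)=\Phi(K,*',S')$$
whenever $S$ and $S'$ follow the models and agree outside $U_p$. If $p$ is a crossing, the two models differ only by the leg to $p$.
\end{lem}

\begin{proof}
Call the strand with the base points $A$, and the other strand $B$. The sites other than $p$, their order, and their marked points are the same for both base points. Let $P$ be the family of legs to those sites first visited before $B$, and $Q$ the family of legs to those first visited after $B$. Inside $U_p$, legs of $P$ can contribute letters only on $B$, and legs of $Q$ contribute none.

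In each model, $P$ and $Q$ leave $U_p$ side by side. The tether follows a circle concentric with $N_p$ through $o$, $*$ and $*'$, for less than a full turn. If it runs counterclockwise, a strand crossing it toward $p$ contributes $y^{-1}$, and one crossing it away from $p$ contributes $y$. These letters are interchanged if it runs clockwise.

If $p$ is a crossing, draw its understrand heading east. The overstrand heads south for a positive crossing and north for a negative one. When $p$ is a gap, its marked point is in the southeast or southwest quadrant, respectively. Put $o$ in that quadrant, make the leg $R_p$ radial, and let $P$ leave $U_p$ directly through that quadrant.
\begin{itemize}
\item[1)] Suppose $A$ is the understrand. Then $p$ is the first site for $*$ and is not a site for $*'$. Let $Q$ also leave directly, and put $S'=S\setminus R_p$. The tether runs clockwise to $*$ and counterclockwise to $*'$.
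\item[2)] Suppose $A$ is the overstrand. Then $p$ is a site only for $*'$, and its leg comes between $P$ and $Q$. Let $Q$ run closely counterclockwise around $R_p\cup N_p$ before leaving beside $P$, and put $S=S'\setminus R_p$. Both tethers run counterclockwise.
\end{itemize}

If $p$ is a band, draw $A$ heading east along its south side and $B$ heading west along its north side. Put $o$ to the south, and let $P$ leave directly southward. For $S$, take $R_p$, $Q$ and the tether as in case 1. For $S'$, let $R_p$ pass closely around the east side of $N_p$ to the marked point on the north. It crosses $A$ and $B$ only where its index is not open. Take $Q$ and the tether as in case 2.

Let $u$ and $v$ be the words read outside $U_p$, from $A$ to $B$ and from $B$ to $A$. They contain no $y^{\pm1}$. Writing $[$ and $]$ for the brackets of $p$, and suppressing the renumbering of the other indices, we read the following words.
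$$
\begin{array}{c|c|c|c}
A & \text{label of }p & (*,S) & (*',S')\\ \hline
\text{under} & + & [\,u\,]\,y^{-1}v & u\,v\\
\text{under} & - & [\,u\,]\,v & u\,y^{-1}v\\
\text{over} & + & u\,y\,v & u\,y^{-1}[\,y\,v\,y^{-1}]\\
\text{over} & - & u\,v & u\,[\,y\,v\,y^{-1}]\\
\text{side of a band} & 0 & [\,u\,]\,v & u\,[\,v\,]
\end{array}
$$
The diagrams in the first row differ by a cancellation. In the second and fifth rows they are equal as cyclic words.

In the third and fourth rows, the final $y^{-1}$ gives a negative curl on the chord of $p$. So (\ref{minus}), read backward, replaces $[\,y\,v\,y^{-1}]$ by $y\,[\,v\,]$. In the third row this leaves $u\,[\,v\,]$ after cancelling $y^{-1}y$, and this has the same diagram as $u\,y\,v$. In the fourth row, the chords of $y$ and $p$ now cancel.
\end{proof}

The \emph{band part} of a star consists of its center and its legs to the bands. We consider it up to isotopy fixing only the disks of the bands. The next lemma is the step which eliminates braid moves.

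\begin{lem}\label{key}
The class $\Phi(K,*,S)$ depends only on $K$, $*$, and the band part of $S$. It is also unchanged when a Dehn twist about the disk of a band is applied to $S$. In particular, if there are no bands, it depends only on $K$.
\end{lem}

\begin{proof}
Let $G$ be the group of orientation preserving homeomorphisms of $S^2$ which fix every $U_p$ pointwise. Cutting along a star and its site disks leaves a disk, so $G$ acts transitively on the isotopy classes of stars for any given base point. Consider the subgroup
$$H_*=\{h\in G:\ \Phi(K,*,hS)=\Phi(K,*,S)\text{ for every star }S\text{ for }*\}.$$
Let $*,*',S,S'$ be as in Lemma \ref{pass}. For every $g\in G$, the stars $gS$ and $gS'$ again satisfy the hypotheses of that lemma. If $h\in H_*$, then
$$\Phi(K,*',hgS')=\Phi(K,*,hgS)=\Phi(K,*,gS)=\Phi(K,*',gS').$$
By transitivity and Lemma \ref{star}, $h\in H_{*'}$. The converse is proved in the same way. Thus $H_*$ is a single subgroup $H$, independent of the base point.

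For a crossing $p$, let $G_p\subseteq G$ consist of the elements which are isotopic to the identity relative to all the disks other than $U_p$. Put the base point just before $p$ on its overstrand. Then $p$ is not a site, so $G_p$ preserves the isotopy class of every star. Hence $G_p\subseteq H$.

Let $G_0$ consist of the elements isotopic to the identity relative to the band disks. Forget the crossing disks one at a time. By the Birman exact sequence \cite[Section 4.2]{FM}, the mapping classes which become trivial at each step are obtained by pushing that one disk around a loop and rotating it. The loop can be chosen to avoid the disks already forgotten, so each such class lifts to the corresponding $G_p$. Therefore the $G_p$ generate $G_0$ up to isotopy, and $G_0\subseteq H$. If $S$ and $gS$ have the same band part, then $g\in G_0$ by the Alexander trick. This proves the first assertion.

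Now let $\tau$ be a Dehn twist just outside $U_p$, where $p$ is a band. Put the base point just before $p$. Every star is isotopic to one following the model $S$ of Lemma \ref{pass}, whose word is $[_1\,u\,]_1\,v$. Up to isotopy, $\tau$ winds the end of $R_1$ once around $N_1$. For one direction of the twist, the word becomes $[_1\,x_1^{-1}u\,x_1\,]_1\,v$. So $\tau\in H$ by Lemma \ref{words}(d). The last assertion follows from the first and Lemma \ref{pass}.
\end{proof}

We may now write $\Phi(K,*,\beta)$, where $\beta$ is a band part.

\begin{lem}\label{reid}
Suppose $K$ and $K'$ agree in their band disks. Suppose they differ by an isotopy of $S^2$ fixing these disks, by a Reidemeister move, or by passing a strand over or under a band. If $*$ lies in a band disk $U_p$, then $\Phi(K,*,\beta)=\Phi(K',*,\beta)$. If there are no bands, then $\Phi(K)=\Phi(K')$.
\end{lem}

\begin{proof}
An isotopy of $S^2$ carries the star along, preserving both the word and the band part.

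For the other moves, advance the base point along both projections. By Lemmas \ref{pass} and \ref{key}, we may pass a crossing without changing $\Phi$ or $\beta$. To pass a band, put $\beta$ in the model position in its disk and modify it as in Lemma \ref{pass}. In either projection, $\beta$ can be completed to a star following the model by adding the legs to the gaps one at a time. So the same modification of $\beta$ preserves $\Phi$ for both $K$ and $K'$. It therefore suffices to prove the equality, for all band parts, at one convenient base point.

If the move slides an arc over everything it meets, put the base point just before that arc. If it slides an arc under a band, put the base point just after that arc. For a first Reidemeister move, put it just before the overpass of the kink, and at the corresponding point of the unkinked strand. In every case the moving arc has no gaps on it, and no index is open along it. The two projections thus have the same sites. A common star gives the same word for both, up to letters $y^{\pm1}$ at the two ends.
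\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{sound} and \cite[Theorem 1]{H}, only injectivity remains.

Let $K$ be the standard projection of $\Gamma(D)$, based at the west end of the axis. It has one site for each chord, at its left endpoint and with its label. Run the legs and the tether southward to a distant center. They do not cross $K$, so the word consists only of brackets, and its diagram is $D$. Thus $\Phi$ recovers the class of $D$.

Suppose that $\Gamma(D')$ is isotopic to $\Gamma(D)$, and let $K'$ be its standard projection. If there are no bands, Reidemeister's theorem and Lemma \ref{reid} give $D\sim D'$.

Suppose there are $m>0$ bands. Use Lemma \ref{pass} to move the two base points to positions just before sides of bands which correspond under the isotopy. Corresponding bands are then first visited in the same order. After applying an orientation preserving homeomorphism of $S^2$ to $K'$ and its star, we may assume that corresponding band disks and their contents coincide, as do the base points and the band parts. The classes of $D$ and $D'$ are now $\Phi(K,*,\beta)$ and $\Phi(K',*,\beta)$.

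An isotopy between the banded knots carries the small bands around a loop in the space of $m$ distinct ordered framed points of $S^3$. The fundamental group of this space is $(\Z/2)^m$, generated by full rotations of single bands. We can therefore make the loop contractible by applying Dehn twists about some of the band disks to $K'$. By Lemma \ref{key}, this does not change $\Phi(K',*,\beta)$. By isotopy extension, the isotopy can now be chosen to fix neighborhoods of the bands. General position, as for rigid vertex graphs \cite{K}, breaks it into the moves of Lemma \ref{reid}. No band is turned over, since the bands stay fixed. Hence $D\sim D'$.
\end{proof}

\section{Local Moves on Chord Diagrams}

\begin{dfn}
Fix finitely many disjoint arcs of the circle, called windows. A local move is a pair $T,T'$ of finite sets of labelled chords with endpoints in the windows. It replaces $T\cup E$ by $T'\cup E$, where the context $E$ is any finite set of labelled chords with endpoints outside the windows. The move is sound if it preserves the isotopy type of the realization for every context.
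\end{dfn}

Cancellation and transfer are local. Expansion is not, because it must take account of every chord which crosses $x$.

\begin{thm}\label{nolocal}
No finite set of local moves generates the relation of having isotopic realizations on partially signed chord diagrams.
\end{thm}

Call a set of mutually crossing $0$-chords with consecutive endpoints a \emph{block}. Given a sound move and a context, insert two blocks into each arc between windows, with distinct sizes exceeding the number of all other $0$-chords. An isotopy of the realizations induces an isomorphism between the diagrams of $0$-chords. It preserves each block, since the blocks are the largest components of the intersection graph. It also preserves the cyclic order, so it fixes the $0$-chords of the context and identifies those of $T$ with those of $T'$.

In particular, $T$ and $T'$ have the same $0$-chords. Their endpoints cut the windows into \emph{segments}.

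\begin{lem}\label{count}
For a sound move, let $\rho$ and $\rho'$ be segments of windows $I$ and $I'$. For each endpoint of a $0$-chord bounding $\rho$ or $\rho'$, take the window containing the opposite endpoint. Suppose that these windows, together with $I$ and $I'$, are all different. Then the sum $\nu$ of the signs of the chords joining $\rho$ to $\rho'$ is the same in $T$ and in $T'$.
\end{lem}

\begin{proof}
We build a context so that the knot and the cores of the bands contain a three component link which detects $\nu$.

Extend $\rho$ at each end. If the end is an endpoint of a $0$-chord, follow that chord and then follow the circle just out of the window reached. Otherwise, continue just out of $I$. Join the two loose ends by a $0$-chord of the context. This gives a cycle $Z$, oriented like $\rho$. In the same way, $\rho'$ gives a cycle $Z'$ disjoint from $Z$. Add $m$ consecutive parallel positive chords to the context, joining $Z$ to $Z'$. Enlarge $I$ and $I'$ slightly to contain the adjoining pieces of these cycles.

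Let $s_-,s_+$ be points just before and after $I$, and $t_-,t_+$ points just before and after $I'$. Add four $0$-chords $s_-t_-$, $t_-s_+$, $s_+t_+$, $t_+s_-$, splitting each point into two adjacent ones so that the two chords there do not cross. With four short arcs of the circle, they form a third cycle $O$. Finally, insert blocks as above, away from these cycles. Soundness now implies that $T$ and $T'$ give isotopic links $Z\cup Z'\cup O$.

Use the open book of Definition \ref{realization}, with the base point just before $s_-$. Then $O$ consists of two arcs from $t_-$ to $t_+$, one in the page of $s_-$ and one in the page of $s_+$. Shrink each within its page to a short arch over $I'$. Sweeping this arch through the intermediate pages gives a disk bounded by $O$. The chords in those pages are the ones starting in $I$. So the chords which pierce the disk are exactly those joining $I$ to $I'$, and each pierces it once.

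Take the double cover of $S^3$ branched along the unknot $O$. Each of $Z,Z'$ has two lifts, and the linking numbers of one lift of $Z$ with the two lifts of $Z'$ form an unordered pair which is an isotopy invariant. If we undo the clasps which pierce the disk, then $Z\cup Z'$ misses the disk, and one of these two numbers is zero. Each restored clasp between $Z$ and $Z'$ joins opposite sheets and so contributes to that number.

The pair is therefore $\{\ell\pm m,\nu\}$ or $\{\ell,\nu\pm m\}$, where $\ell$ is independent of $m$. Which form occurs, and the sign in front of $m$, are the same for $T$ and $T'$. For large $m$, equality of the two pairs forces equality of the two values of $\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nolocal}]
Suppose such a finite set exists. All its moves are sound. Choose blocks $W_1,\dots,W_6$ of distinct sizes greater than one, each larger than the number of chords in any of the moves. Consider the diagram of $0$-chords
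$$D_0=a\,W_1\,a\,W_2\,b\,W_3\,b\ \ c\,W_4\,c\,W_5\,d\,W_6\,d.$$
It has no rotational symmetry. Let $r$ be the arc between the last $d$ and the first $a$, and let $r'$ be the arc between $b$ and $c$. For any diagram $D$ whose $0$-chords form $D_0$, let $\nu(D)$ be the sum of the signs of the chords joining $r$ to $r'$.

When one of the moves is applied to $D$, no window can contain a whole block. The blocks separate $r$, $r'$, and the opposite endpoints of the four chords bounding them. So Lemma \ref{count} applies to every pair of segments $\rho\subseteq r$ and $\rho'\subseteq r'$, and the move preserves $\nu(D)$.

However, a positive chord $x$ from $r$ to $r'$ is isolated in $D_0\cup x$. Hence $\Gamma(D_0\cup x)$ is isotopic to $\Gamma(D_0)$, while $\nu(D_0\cup x)=1$ and $\nu(D_0)=0$. This is a contradiction.
\end{proof}

The proof makes essential use of $0$-chords, and we have not proved the corresponding statement for knots without bands.

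\begin{cnj}
No finite set of local moves generates knot isotopy on signed chord diagrams.
\end{cnj}

\end{document}
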